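# Optimal model-independent limits on anisotropic stochastic gravitational-wave backgrounds and their exact form for the LIGO baseline

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limits on an anisotropic stochastic gravitational-wave background usually rest on a sky model, on a spectrum shared by all directions, or on a truncated Fisher matrix. We derive upper limits that need none of these and use only the non-negativity of the power. They have guaranteed coverage for every frequency-dependent sky, and on signal-free data no other procedure with that guarantee gives a tighter limit on the energy density. For even sidereal coverage, the optimal search is the standard isotropic one with the overlap reduction function replaced by a worst-case counterpart. We obtain this function in closed form for the Hanford–Livingston baseline up to 50 Hz. Dropping all angular assumptions costs a factor of 1.23 in sensitivity at 25 Hz and 1.46 at 40 Hz, and the same statistic bounds all multipoles at once. We also prove a converse. Above some frequency, every network of separated detectors has non-negative skies that produce no cross-correlation, so no model-independent limit exists there. All results are analytic; we report no simulation and no new observational limit.

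## I. INTRODUCTION

Gravitational-wave (GW) sources too faint to be resolved add up to a stochastic gravitational-wave background (SGWB). Its spectrum and its distribution on the sky carry information about those sources. Ground-based detectors search for it by cross-correlating their outputs [1, 2], and the rotation of the Earth makes the correlation sensitive to direction [3]. The LIGO–Virgo–KAGRA (LVK) collaboration has carried out isotropic [4, 5] and directional [6] searches with data through April 2025.

Each standard search makes an angular assumption. The isotropic search assumes a uniform sky, and the radiometer [7] assumes isolated point sources. Maximum-likelihood mapping [8] fits finitely many sky modes and must discard the poorly measured combinations before it can invert the Fisher matrix.

Xiao, Renzini and Weinstein [9], building on Ref. [10], developed a pixel-based search in which the eigenvalue cutoff is tuned on monopole injections. They relaxed the spectral model by mapping separate frequency bands, with a flat, direction-independent spectrum in each. They left two problems open: how to regularize each band properly, and how to treat backgrounds with arbitrary joint dependence on frequency and direction.

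Later work has relaxed the assumptions in several ways. Narrowband angular spectra were estimated in Ref. [11], and flexible spectral fits were developed in Ref. [12]. Matrix inversion can be avoided by fitting a sky template [13], or by fitting a model angular spectrum to the dirty map, which has been demonstrated up to $\ell_{\max}=10$ [14]. The biases caused by truncation have been analyzed for pulsar timing [15]. To our knowledge, no existing SGWB method has proven coverage for an arbitrary sky, and it was not known at which frequencies such a method can exist.

Here we solve both problems of Ref. [9] for upper limits. We construct the optimal limit for a general background, with no cutoff and no banding, and give a necessary and sufficient condition for it to be finite. We evaluate it exactly for the LIGO baseline at low frequency. We also prove that the condition fails at high frequency for every network of separated detectors.

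Several ingredients are borrowed. Positivity has been used as a prior in GW mapping [16] and to obtain strict confidence bounds in other inverse problems [17]. The nearest-point argument of Sec. II C is an instance of optimal inference over convex sets [18] and of robust matched filtering [19]. Section II D adapts an argument from non-negative least squares [20]. The day-averaged response to an anisotropic sky appears in Refs. [3, 21]. Our new results are those of Secs. III–V.

In Sec. II we set up the inference problem. In Sec. III we solve it for general backgrounds and determine its limitations. In Sec. IV we derive the closed form for the Hanford–Livingston (HL) baseline, and in Sec. V we apply it to the sensitivity of existing data. We conclude in Sec. VI.

## II. SGWB MAPPING WITH NON-NEGATIVE POWER

### A. Energy Density Spectrum

In each of finitely many frequency bins $f$, we describe the background by a finite non-negative measure $\mu_f$ on the sphere of directions $\mathbf n$. Its total mass is the normalized energy density,

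$$\Omega(f)=\int d\mu_f(\mathbf n). \tag{1}$$

For a diffuse sky, $d\mu_f=\Omega(f,\mathbf n)\,d\mathbf n/4\pi$. Point sources are also allowed. With $E(f)=(f/f_{\rm ref})^\alpha$ and $f_{\rm ref}=25$ Hz, we distinguish three nested classes.

- *General:* the measures $\mu_f$ are unrestricted.
- *Power-law:* $\Omega(f)=\Omega_\alpha E(f)$, but the sky may change arbitrarily from bin to bin.
- *Factorized:* $\mu_f=E(f)\mu_{\rm ref}$, with a single measure $\mu_{\rm ref}$ of mass $\Omega_\alpha$.

Each class is a convex cone. Reference [9] assumes the factorized class, either over the whole frequency range or within each band.

### B. Cross-correlation Statistic

Let baseline $I$ join two detectors with tensors $d_1,d_2$ and separation $\mathbf b$, and let $k=2\pi f/c$. In the long-wavelength approximation, its response to unpolarized power is

$$\gamma_I(t,f,\mathbf n)=A_I(t,\mathbf n)\,e^{ik\,\mathbf n\cdot\mathbf b(t)}, \tag{2}$$

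$$A_I=\tfrac52\sum_{P=+,\times}F_1^PF_2^P=\tfrac52\left[2\,{\rm tr}(d_1d_2)-4\,\mathbf n\cdot d_1d_2\mathbf n+(\mathbf n\cdot d_1\mathbf n)(\mathbf n\cdot d_2\mathbf n)\right]. \tag{3}$$

The sky average of Eq. (2) is the usual overlap reduction function (ORF) $\gamma_I(f)$.

Let $C_I(t,f)$ be the cross-spectral density, folded over one sidereal day and divided by $S_0=3H_0^2/(10\pi^2f^3)$. For a stationary background its mean is

$$(K\mu)_I(t,f)=\int\gamma_I(t,f,\mathbf n)\,d\mu_f(\mathbf n). \tag{4}$$

Angle brackets denote the average over sidereal time $t$. We define the inner product

$$(Q,Q')=\sum_{I,f}\left\langle \frac{{\rm Re}\,(\overline{Q_I}\,Q'_I)}{N_I}\right\rangle,\qquad N_I=\frac{P_1P_2}{2T\Delta f\,S_0^2}, \tag{5}$$

where $P_{1,2}$ are the noise spectra, $T$ is the observing time and $\Delta f$ is the bin width. Uneven coverage is absorbed into a $t$ dependence of $N_I$.

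As in Refs. [8, 9], we use the weak-signal Gaussian likelihood with noise uncorrelated between detectors,

$$\ln\mathcal L=(K\mu,C)-\tfrac12\|K\mu\|^2+{\rm const}. \tag{6}$$

The output $(Q,C)$ of any filter $Q$ is then Gaussian, with mean $(Q,K\mu)$ and variance $\|Q\|^2$. All statements below refer to this model. In particular, they ignore the far weaker bounds that follow from the auto-spectra.

We treat $t$ as continuous. Averaging Eq. (2) over the 898 segments used in Ref. [9] instead adds only Bessel functions of order at least 894. For terrestrial baselines below 1726 Hz, these are smaller than $10^{-100}$.

### C. Optimal Upper Limits

Fix a class and a nonzero linear target

$$\theta(\mu)=\sum_f\int w(f,\mathbf n)\,d\mu_f,\qquad w\ge0. \tag{7}$$

The weight $w$ may select a frequency band, a region of the sky, or both. We call an upper limit $U$ *valid* at confidence $1-p$ if $\Pr(U\ge\theta(\mu))\ge1-p$ for every $\mu$ in the class. We write $\Phi$ for the normal distribution function and $z=\Phi^{-1}(1-p)$.

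The signals $K\mu$ with $\theta(\mu)=1$ form a convex set. Let $Q_*$ be the point of its closure nearest to the origin. If $Q_*\ne0$, define

$$\sigma=\frac1{\|Q_*\|},\qquad \hat\theta=\sigma^2(Q_*,C),\qquad U=\max(0,\hat\theta+z\sigma). \tag{8}$$

*The limit $U$ is valid. Moreover, on signal-free data every valid limit $U'$, linear or not, obeys*

$$\Pr(U'<L)\le\Phi(L/\sigma-z)=\Pr(U<L)\qquad\text{for all }L>0. \tag{9}$$

This is the sense in which we call $U$ optimal.

To show validity, note that a nearest point satisfies $(Q_*,K\mu)\ge\|Q_*\|^2$ whenever $\theta(\mu)=1$. By scaling, $\hat\theta$ has mean at least $\theta(\mu)$ whenever $\theta(\mu)>0$. Its variance is $\sigma^2$, so $U$ covers with probability at least $1-p$. If $\theta(\mu)=0$, it always covers.

To show Eq. (9), choose backgrounds $\mu^{(j)}$ with $\theta(\mu^{(j)})=1$ and $K\mu^{(j)}\to Q_*$. Under the background $L\mu^{(j)}$, the event $U'<L$ has probability at most $p$. By the Neyman–Pearson lemma, its probability under noise alone is at most $\Phi(L\|K\mu^{(j)}\|-z)$. Letting $j\to\infty$ gives the inequality, and the equality follows from Eq. (8).

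If $Q_*=0$, the same argument gives $\Pr(U'<L)\le p$ for every $L$. Any valid limit is then infinite on signal-free data with probability at least $1-p$, and we say that no finite limit exists.

No matrix inverse is needed to evaluate Eq. (8). Along a ray $a\mu$ with $\theta(\mu)=1$, the function $\theta-\frac12\|K\cdot\|^2$ peaks at $a=\|K\mu\|^{-2}$, where it equals $1/(2\|K\mu\|^2)$. A maximizer over the whole class therefore has signal $\sigma^2Q_*$. In terms of the dirty map $X=K^\dagger C$ and the Fisher matrix $\Gamma=K^\dagger K$, with adjoints taken in Eq. (5),

$$\mathcal P_*=\arg\max_{\mathcal P\ge0}\left(w\cdot\mathcal P-\tfrac12\mathcal P\cdot\Gamma\mathcal P\right),\qquad \hat\theta=\mathcal P_*\cdot X,\qquad\sigma^2=\mathcal P_*\cdot\Gamma\mathcal P_*, \tag{10}$$

whenever the maximum is attained. This replaces the choice of a cutoff in each band. By Eq. (9), a limit obtained with any cutoff either is no tighter than $U$ or undercovers for some sky in the class.

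### D. Maximum-likelihood Maps

Positivity also stabilizes the map itself. Take the factorized class with $\theta=\Omega_\alpha$, and suppose that $\sigma$ is finite. Then $\theta(\mu)\le\sigma\|K\mu\|$, so the $\mu$-dependent part of Eq. (6) is at most $\theta\max X-\theta^2/2\sigma^2$. Maximizing sequences therefore have bounded mass. Since Eq. (6) is weakly continuous, it has a maximizer $\hat\mu\ge0$.

Let $R$ be the largest value of $\|K\mu\|$ for a unit point source, and put $\chi=\sigma R\ge1$. Let $\rho$ be the largest absolute signal-to-noise ratio in the radiometer map of the noise. The first-order condition at the maximum bounds the error $\Delta=\|K(\hat\mu-\mu)\|$ by

$$\Delta^2\le\big(C-K\mu,\;K(\hat\mu-\mu)\big)\le\rho R\,[\theta(\hat\mu)+\theta(\mu)].$$

Inserting $\theta(\hat\mu)\le\sigma[\Delta+R\,\theta(\mu)]$ and solving the quadratic inequality gives

$$\Delta\le\rho\chi+\sqrt{2\rho\chi R\,\theta(\mu)}. \tag{11}$$

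This bound is in the Fisher norm. It involves neither a number of pixels nor a smallest eigenvalue.

### E. Multipole Moments

For direction-independent weights $w_f$, let $\bar\mu=\sum_fw_f\mu_f$ and $\Omega_{\ell m}=\int\overline{Y_{\ell m}}\,d\bar\mu$. The addition theorem and $|P_\ell|\le1$ give the elementary bound

$$C_\ell\equiv\frac{\sum_m|\Omega_{\ell m}|^2}{2\ell+1}=\frac1{4\pi}\iint P_\ell(\mathbf n\cdot\mathbf n')\,d\bar\mu\,d\bar\mu'\le\frac{\theta^2}{4\pi}.$$

Hence, with probability at least $1-p$,

$$C_\ell^{1/2}\le U/\sqrt{4\pi}\qquad\text{for all }\ell\text{ simultaneously}. \tag{12}$$

There is no maximum multipole and no trials factor. We bound the room for improvement in Sec. V A.

## III. FULLY MODEL-INDEPENDENT APPROACH

### A. Worst-case Overlap Reduction Function

For a general background, the optimization of Sec. II C involves a whole sky in every bin. We now reduce it to a problem in one variable.

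Let $x$ be the sine of the declination of $\mathbf n$, and define

$$g_I(f,x)={\rm Re}\,\langle\gamma_I(t,f,\mathbf n)\rangle. \tag{13}$$

The day average removes the dependence on right ascension. Because $A_I$ is even in $\mathbf n$, reversing $\mathbf n$ conjugates Eq. (2). Thus $g_I$ is even in $x$, the imaginary part of the average is odd, and $\gamma_I(f)=\int_0^1g_I\,dx$.

Let $\mathcal G(f)$ be the convex hull of the vectors $\mathbf g(f,x)=(g_I(f,x))_I$ for $0\le x\le1$. It has two properties:

1. Every unit sky has its real, day-averaged signal in $\mathcal G(f)$.
2. Every point of $\mathcal G(f)$ is the *entire* signal of some unit sky.

The second holds because a pair of equal, uniform rings at $\pm x$ produces the real, time-independent signal $\mathbf g(f,x)$, and such pairs can be mixed.

Suppose first that $N_I$ does not depend on $t$. We define the worst-case ORF $\boldsymbol\gamma^\star(f)$ as the point of $\mathcal G(f)$ that minimizes $\sum_I\gamma_I^2/N_I$. For one baseline it is purely geometric:

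$$|\gamma^\star(f)|=\min_{0\le x\le1}|g(f,x)|, \tag{14}$$

with the sign of $\gamma(f)$. We call a bin *dark* if $\boldsymbol\gamma^\star(f)=0$. Put

$$Y_f=\sum_I\frac{\gamma_I^\star\,{\rm Re}\langle C_I\rangle}{N_I},\qquad \mathcal I_f=\sum_I\frac{(\gamma_I^\star)^2}{N_I}. \tag{15}$$

*For the general class and $\theta=\sum_fw_f\Omega(f)$, a finite limit exists if and only if no bin with $w_f>0$ is dark. The optimal limit is then Eq. (8) with*

$$\hat\theta=\sum_{f:\,w_f>0}\frac{w_fY_f}{\mathcal I_f},\qquad\sigma^2=\sum_{f:\,w_f>0}\frac{w_f^2}{\mathcal I_f}. \tag{16}$$

*For the power-law class and $\theta=\Omega_\alpha$, a finite limit exists unless every bin is dark. The optimal one has*

$$\hat\theta=\sigma^2\sum_fE(f)\,Y_f,\qquad\sigma^{-2}=\sum_fE(f)^2\,\mathcal I_f. \tag{17}$$

To derive these, use property 2 to build a background $\mu^\star$ with signal $Q_I=\Omega^\star(f)\gamma_I^\star(f)$. Choose $\Omega^\star=w_f/(\sigma^2\mathcal I_f)$ in the first case, with $\Omega^\star=0$ where $w_f=0$. Choose $\Omega^\star=E$ in the second. In both cases $\theta(\mu^\star)=1$ and $\|Q\|=1/\sigma$.

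By property 1 and the nearest-point inequality in $\mathcal G(f)$, the mean of $Y_f$ is at least $\mathcal I_f\Omega(f)$ for every sky. Therefore

$$(Q,K\mu)\ge\sum_f\Omega^\star(f)\,\mathcal I_f\,\Omega(f)=\theta(\mu)/\sigma^2. \tag{18}$$

The Cauchy–Schwarz inequality now gives $\|K\mu\|\ge\|Q\|$ whenever $\theta(\mu)=1$. Hence $Q=Q_*$, and Eq. (8) becomes Eq. (16) or (17). In the excluded cases, property 2 supplies a background with $\theta=1$ and no signal, so $Q_*=0$.

Equation (17) is the isotropic estimator of Ref. [1] with $\gamma_I$ replaced by $\gamma_I^\star$. Neither the daily modulation nor the imaginary part of the data can improve it, because the least favorable sky produces neither.

If $N_I$ depends on $t$, we use $\langle N_I\rangle$ in its place. The mean bound on $Y_f$ still holds and its variance is still $\mathcal I_f$, so the limits remain valid. Ring skies show that the optimal $\sigma$ is no smaller than the value computed with $1/\langle N_I^{-1}\rangle$. The limits are therefore optimal to within the factor

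$$\max_{I,f}\sqrt{\langle N_I\rangle\langle N_I^{-1}\rangle}. \tag{19}$$

### B. Dark Skies

*For any finite network whose baselines all have nonzero length, there is a frequency $f_c$ above which every bin is dark. In each such bin, the signal of an isotropic background can be cancelled exactly, on all baselines and at all times, by adding rings of positive power.*

It follows that, in the general class, no finite limit exists on the power in such a bin from any sky region of positive area.

The main step is to show that, for large $k$, a combination $\sum_Iq_Ig_I(f,x)$ that is non-negative on $[0,1]$ must vanish identically. We place all such combinations in a space of fixed dimension and then magnify a small interval of $x$.

Let $b_\perp$ and $b_z$ be the components of a baseline across and along the Earth's axis. Write $s=\sqrt{1-x^2}$ and $u=s\cos\psi$, where $\psi$ is the azimuth measured from the baseline. The day average is an average over $\psi$. Terms of $A_I$ odd in $\sin\psi$ drop out, and the rest is a polynomial of degree at most four in $u$ and $x$. We have

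$$\langle u^je^{ikb_\perp u}\rangle=(-is)^jJ_0^{(j)}(kb_\perp s),$$

and Bessel's equation reduces these derivatives to $J_0$ and $J_1$. Every $g_I$ therefore lies in the complex span $W_k$ of

$$x^je^{ikhx}J_0(kbs),\qquad x^je^{ikhx}J_1(kbs)/s,\qquad 0\le j\le5. \tag{20}$$

Here $(b,h)$ runs over the distinct pairs $(b_\perp,\pm b_z)$ in the network. The second family is omitted when $b=0$.

Choose $x_0\in(0,1)$, with $s_0=\sqrt{1-x_0^2}$, so that the numbers $\nu=h\mp bx_0/s_0$ are distinct and nonzero. A pair with $b=0$ contributes only $\nu=h$. Since no pair is $(0,0)$, only finitely many $x_0$ are excluded.

Now set $x=x_0+\xi/k$. The large-argument forms of the Bessel functions give, for $b>0$,

$$J_0(kbs)\pm i\frac{s_0}{s}J_1(kbs)=\sqrt{\frac{2}{\pi kbs_0}}\,e^{\pm i(kbs_0-\pi/4)}\left[e^{\mp ib x_0\xi/s_0}+O(k^{-1})\right], \tag{21}$$

uniformly for bounded $\xi$. Polynomials in $x$ are polynomials in $\xi$ of the same degree. After rescaling by constants, $W_k$ thus has a spanning set that converges locally uniformly to the linearly independent functions $\xi^je^{i\nu\xi}$.

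Suppose that $W_k$ contained a nonzero, non-negative function for a sequence $k\to\infty$. Normalize its coefficients in this spanning set to unit length, and pass to a convergent subsequence. The limit is a nonzero function

$$\phi(\xi)=\sum_{j,\nu}a_{j\nu}\,\xi^je^{i\nu\xi}$$

that is non-negative on the whole real line. Let $j$ be the highest power present. For each $\nu$,

$$|a_{j\nu}|=\lim_{L\to\infty}\left|\frac1L\int_1^L\xi^{-j}\phi\,e^{-i\nu\xi}d\xi\right|\le\lim_{L\to\infty}\frac1L\int_1^L\xi^{-j}\phi\,d\xi=0, \tag{22}$$

where the last equality holds because no $\nu$ is zero. This contradicts the choice of $j$ and proves the main step.

Finally, let $\mathcal V$ be the linear span of the vectors $\mathbf g(f,x)$. If their non-negative combinations did not fill $\mathcal V$, some nonzero $\mathbf q\in\mathcal V$ would satisfy $\mathbf q\cdot\mathbf g\ge0$ for all $x$. The main step would then make $\mathbf q$ orthogonal to $\mathcal V$, which is impossible. Hence $-\boldsymbol\gamma(f)\in\mathcal V$ is a non-negative combination of ring signals, as claimed.

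This argument does not give a value for $f_c$. Whether a particular bin is dark is decided by the test $0\in\mathcal G(f)$.

### C. Factorized Bands

Assuming factorization within a band does not remove the difficulty. Consider bins with $f\ge f_1$, and baselines of length $D_I$ with $\zeta_I=|b_z|/D_I$ strictly between 0 and 1. Put $\lambda=(2\pi f_1/c)\min_ID_I$ and $\zeta_{\max}=\max_I\zeta_I$. *The optimal limit on $\Omega_\alpha$ in the factorized class has*

$$\sigma\ge\frac{e^{(1-\sqrt{\zeta_{\max}})\lambda}}{M}\Big[\sum_{I,f}E^2\langle N_I^{-1}\rangle\Big]^{-1/2}, \tag{23}$$

*where $M$ depends only on the geometry of the network.*

To see this, take the smooth unit sky $d\mu_{\rm ref}=(\lambda e^{\lambda x}/\sinh\lambda)\,d\mathbf n/4\pi$. For one baseline, let $\kappa=kD\ge\lambda$ and $\mathbf v=\lambda\hat{\mathbf z}+ik\mathbf b$. Define $r$ by $r^2=\mathbf v\cdot\mathbf v$ and ${\rm Re}\,r\ge0$. Split $A$ into homogeneous harmonic polynomials $A_\ell$. The plane-wave expansion, continued analytically in $\mathbf v$, gives the response

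$$\frac{\lambda}{\sinh\lambda}\sum_{\ell=0,2,4}A_\ell(\mathbf v/r)\;\frac12\int_{-1}^1P_\ell(y)\,e^{ry}\,dy. \tag{24}$$

From $|r|^4=(\kappa^2-\lambda^2)^2+4\lambda^2\kappa^2\zeta^2$ we find

$$\zeta(\kappa^2+\lambda^2)\le|r|^2\le\kappa^2-\lambda^2+2\zeta\lambda^2.$$

The first inequality gives $|\mathbf v/r|^2\le1/\zeta$, so $A_\ell(\mathbf v/r)$ is bounded. The second gives ${\rm Re}\,r\le\lambda\sqrt\zeta$. The modulus of Eq. (24) is therefore at most a constant times $\sinh(\lambda\sqrt\zeta)/\sinh\lambda\le e^{-(1-\sqrt\zeta)\lambda}$. Since $\sigma\ge1/\|K\mu\|$, Eq. (23) follows.

For the Hanford–Livingston–Virgo network the exponent is $f_1/(49\ {\rm Hz})$. It exceeds 15 for the band 766–1726 Hz used in Ref. [9]. This is a quantitative form of the missing-short-spacing problem of radio interferometry.

### D. Bounded Contrast

High frequencies therefore require an angular assumption, and our method can incorporate an explicit one. Suppose that $|\Omega(f,\mathbf n)/\Omega(f)-1|\le\epsilon\le1$. This class is a convex cone, and it is preserved by averaging over right ascension and over $\pm x$. Section III A then applies unchanged, with $\mathcal G(f)$ restricted to the signals of such skies. For one baseline,

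$$|\gamma^\star_\epsilon(f)|=\max\left(0,\ |\gamma(f)|-\epsilon\int_0^1|g(f,x)-g_{\rm med}|\,dx\right), \tag{25}$$

where $g_{\rm med}$ is the median of $g$ over $x$.

Indeed, a contrast $\eta(x)$ with zero mean shifts the signal by $\int_0^1\eta\,(g-g_{\rm med})\,dx$. This shift is extremal for $\eta=\pm\epsilon\,{\rm sgn}(g-g_{\rm med})$, which has zero mean because $g$ is analytic. At $\epsilon=0$ we recover the isotropic search.

## IV. EXACT SOLUTION FOR THE HANFORD–LIVINGSTON BASELINE

*For the HL baseline and all $f\le50$ Hz, a uniform ring on the celestial equator is a least favorable sky, and*

$$\gamma^\star(f)=-0.7666\,J_0(kb_\perp)-0.4991\,J_2(kb_\perp)+0.1302\,J_4(kb_\perp)<0, \tag{26}$$

*where $kb_\perp=f/(17.885\ {\rm Hz})$.* The coefficients are geometric constants, rounded here to four decimals. To prove this, we expand the response in powers of frequency, treat five terms explicitly and bound the rest.

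We use the surveyed site geometry [22]. The third axis is the Earth's axis, and the first lies along the equatorial projection of the baseline. Then $D=3001.8$ km, $\mathbf b/D=(0.88873,\,0,\,0.45843)$, and

$$d_H=\begin{pmatrix}-0.04072&-0.36441&0.33555\\-0.36441&-0.03237&-0.02429\\0.33555&-0.02429&0.07309\end{pmatrix},\quad d_L=\begin{pmatrix}0.07281&0.28495&-0.30659\\0.28495&0.22947&-0.01194\\-0.30659&-0.01194&-0.30228\end{pmatrix}.$$

Write $\mathbf n=(u,n_2,x)$. By Eq. (3), the part of $-A$ that is even in $n_2$ is

$$\begin{aligned}a(u,x)={}&1.13548+0.04346u^2-1.30386ux-0.24346x^2-1.04165u^4\\&+0.22432u^3x+0.02349u^2x^2+1.02808ux^3+0.14310x^4.\end{aligned} \tag{27}$$

Put $y=0.88873u+0.45843x$, $\tau=x^2$ and $\kappa=kD$. For $f\le50$ Hz we have $\kappa^2\le9.9$. The day-averaged response is

$$G(\tau)\equiv-g(f,x)=\langle a\cos\kappa y\rangle=\sum_{j\ge0}\frac{(-1)^j\kappa^{2j}}{(2j)!}\,m_j(\tau),\qquad m_j=\langle a\,y^{2j}\rangle. \tag{28}$$

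On the equator, $a=0.7666-0.4991\cos2\psi-0.1302\cos4\psi$, so $-G(0)$ is the Bessel combination in Eq. (26). By Eq. (14), it remains to show that $G(\tau)\ge G(0)>0$.

Odd powers of $u$ average to zero, and $\langle u^{2i}\rangle=4^{-i}\binom{2i}{i}(1-\tau)^i$. Each $m_j$ is therefore a polynomial of degree at most $j+2$ in $\tau$. For $j\le4$ we write

$$m_j(\tau)=m_j(0)+\tau\sum_{i=0}^5\beta_{ji}B_i(\tau),\qquad B_i=\binom5i\tau^i(1-\tau)^{5-i}. \tag{29}$$

The Bernstein polynomials $B_i$ are non-negative and sum to one. Table I lists the coefficients.

**TABLE I.** Moments of the HL response, obtained by expanding Eq. (27).

| $j$ | $m_j(0)$ | $\beta_{j0}$ | $\beta_{j1}$ | $\beta_{j2}$ | $\beta_{j3}$ | $\beta_{j4}$ | $\beta_{j5}$ | $\int_0^1m_j\,dx$ |
|---|---|---|---|---|---|---|---|---|
| 0 | 0.7666 | 0.5278 | 0.4759 | 0.4241 | 0.3722 | 0.3204 | 0.2685 | 0.8907 |
| 1 | 0.2042 | −0.0936 | −0.0328 | 0.0083 | 0.0297 | 0.0314 | 0.0133 | 0.2057 |
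| 2 | 0.0964 | −0.1800 | 0.0089 | 0.0803 | 0.0701 | 0.0144 | −0.0507 | 0.0974 |
| 3 | 0.0544 | −0.1746 | 0.0829 | 0.1158 | 0.0572 | −0.0083 | −0.0448 | 0.0587 |
| 4 | 0.0335 | −0.1430 | 0.1278 | 0.1236 | 0.0361 | −0.0190 | −0.0315 | 0.0400 |

The terms with $j\le4$ contribute $\tau V(\tau)$ to $G(\tau)-G(0)$, where

$$V=\sum_iV_iB_i,\qquad V_i=\sum_{j\le4}\frac{(-1)^j\kappa^{2j}}{(2j)!}\,\beta_{ji}.$$

For $i=1,\dots,4$, we keep $\beta_{0i}$ and the negative terms, evaluated at $\kappa^2=9.9$. This gives $V_i\ge0.14$.

For $i=0$ and $i=5$, the second derivative with respect to $\kappa^2$ is $\beta_{2i}/12-\beta_{3i}\kappa^2/120+\beta_{4i}\kappa^4/3360$. This is negative on $[0,9.9]$, so the minimum lies at an endpoint. The endpoint values are 0.528 and 0.457 for $V_0$, and 0.269 and 0.048 for $V_5$. Hence

$$V(\tau)\ge\max\{0.45(1-\tau)^5,\ 0.045\}. \tag{30}$$

These bounds tolerate an error of $2\times10^{-4}$ in every entry of Table I.

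We next bound the terms with $j\ge5$. Any symmetric tensor $d$ has $\sum_P(F^P)^2\le2\,{\rm tr}\,d^2$. Using $-F_HF_L\ge-\frac14(F_H+F_L)^2$ for each polarization, we obtain

$$a\ge-\tfrac54\,{\rm tr}\,(d_H+d_L)^2\ge-0.137.$$

Because $|y|\le1$, it follows that

$$0\le\langle(a+0.137)\,y^{2j}\rangle\le\langle(a+0.137)\,y^8\rangle\qquad(j\ge5).$$

Every even moment of $y$ is at most $\langle y^2\rangle\le0.395$. Also, $\tau B_i$ is $(i+1)/6$ times a Bernstein polynomial of degree six, so Table I gives $m_4\le0.096$. We conclude that

$$-0.055\le m_j(\tau)\le0.151\qquad(j\ge5). \tag{31}$$

Each of these $m_j$ thus varies by less than 0.21 on $[0,1]$. Markov's inequality for polynomials then gives $|dm_j/d\tau|\le0.21(j+2)^2$. For $\kappa^2\le9.9$,

$$\sum_{j\ge5}\frac{\kappa^{2j}}{(2j)!}\le0.0283,\qquad\sum_{j\ge5}\frac{(j+2)^2\kappa^{2j}}{(2j)!}\le1.42.$$

Therefore

$$|G(\tau)-G(0)-\tau V(\tau)|\le\min\{0.30\,\tau,\ 0.006\}. \tag{32}$$

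We compare this with Eq. (30) on three intervals.

- For $\tau\le0.05$, we have $\tau V\ge0.34\,\tau$.
- For $0.05\le\tau\le0.2$, we have $\tau V\ge0.05\times0.45\times0.8^5>0.007$.
- For $\tau\ge0.2$, we have $\tau V\ge0.009$.

In each case $\tau V$ dominates the remainder, so $G(\tau)\ge G(0)$.

Finally, consider $G(0)$ as a function of $\kappa^2$. By Table I and Eq. (31), its derivative is at most $-0.102+0.080+0.004+0.003<0$, where the last term bounds the contribution of $j\ge5$. At $\kappa^2=9.9$, the first five terms sum to 0.084 and the remainder is smaller than 0.005 in magnitude. Thus $G(0)$ is positive and decreasing throughout the range, which establishes Eq. (26).

## V. APPLICATION TO LIGO SENSITIVITY

In this section we use the HL baseline and assume even sidereal coverage. Uneven coverage costs at most the factor in Eq. (19). Adding baselines can only reduce $\sigma$.

### A. Narrowband Limits

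In a single bin, Eq. (16) is the usual isotropic estimate and error bar, both multiplied by $\gamma/\gamma^\star$. Table II gives this factor. By Eq. (9), it is the exact price of dropping all angular assumptions.

**TABLE II.** Isotropic and worst-case HL overlap reduction functions. The fourth column is the loss of sensitivity relative to the isotropic search. The last column bounds the possible improvement of Eq. (12) for even $\ell$.

| $f$ (Hz) | $-\gamma$ | $-\gamma^\star$ | $\gamma/\gamma^\star$ | $g(f,1)/\gamma^\star$ |
|---|---|---|---|---|
| 20 | 0.738 | 0.615 | 1.20 | 1.41 |
| 25 | 0.660 | 0.538 | 1.23 | 1.45 |
| 30 | 0.572 | 0.451 | 1.27 | 1.49 |
| 35 | 0.479 | 0.358 | 1.34 | 1.54 |
| 40 | 0.383 | 0.263 | 1.46 | 1.59 |
| 45 | 0.289 | 0.171 | 1.69 | 1.63 |
| 50 | 0.201 | 0.084 | 2.39 | 1.58 |

The correction matters for coverage. At 40 Hz, the isotropic estimator recovers only 69% of the power in an equatorial ring. If that power is three times the isotropic error bar, the usual one-sided 95% limit covers it with probability 76%.

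The least favorable sky is the same at all $f\le50$ Hz, so it belongs to the factorized class. Equation (17) is therefore optimal for that class too. In this range, the factorization assumed in Ref. [9] can be dropped at no cost in sensitivity to $\Omega_\alpha$.

At the celestial pole, Eq. (27) gives, for all frequencies,

$$g(f,1)=-1.035\cos\big(f/34.67\ {\rm Hz}\big). \tag{33}$$

This changes sign at $c/4b_z=54.5$ Hz, whereas the average $\gamma(f)$ keeps its sign up to its first zero near 64 Hz [4]. By Eq. (14), every HL bin between these two frequencies is dark. The band on which Eq. (26) guarantees a finite limit therefore cannot be extended past 54.5 Hz by any method that uses this baseline alone.

Equation (33) also shows that the multipole limit is nearly optimal. Give the spectrum $\Omega^\star(f)$ to two equal point sources at the poles. This background has $C_\ell^{1/2}=\theta/\sqrt{4\pi}$ for every even $\ell$. Its signal exceeds $Q_*$ in norm by at most the largest value of $g(f,1)/\gamma^\star$ in the band. By the Neyman–Pearson argument of Sec. II C, no valid limit on any even multipole can improve on Eq. (12) by more than this factor, which is 1.4–1.6 in Table II. For odd $\ell$, a single polar source gives the factor $\max_f1.035/|\gamma^\star|$.

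### B. Broadband Limits

We can bound the broadband sensitivity without knowing the noise curve. Let $\sigma_0$ and $\sigma_{2/3}$ be the HL error bars of isotropic searches with $\alpha=0$ and $2/3$ that start at 20 Hz. Let $\sigma$ be the error bar of Eq. (17) for $\alpha=0$. Denote by an overline the average over bins with weights $\gamma^2/N$. Then

$$\frac{\sigma_0^2}{\sigma^2}=\overline{(\gamma^\star/\gamma)^2},\qquad\frac{\sigma_0^2}{\sigma_{2/3}^2}=\overline{(f/f_{\rm ref})^{4/3}}. \tag{34}$$

Integrating $G(\tau)-G(0)$ over $x$, with the last column of Table I and Eq. (32), gives $|\gamma|-|\gamma^\star|\le0.131$ for $f\le50$ Hz. Hence $\gamma^\star/\gamma\ge|\gamma^\star|/(|\gamma^\star|+0.131)$, and this lower bound decreases with $f$.

On the six intervals between the rows of Table II, $(\gamma^\star/\gamma)^2$ therefore exceeds 0.64, 0.59, 0.53, 0.44, 0.31 and 0.15, respectively. Comparing at the left end of each interval shows that

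$$(\gamma^\star/\gamma)^2\ge0.36\left[2.51-(f/f_{\rm ref})^{4/3}\right].$$

Above 50 Hz the right-hand side is negative, so the inequality holds there as well. Averaging it gives

$$\sigma\le\frac{\sigma_0}{0.6\sqrt{2.51-\sigma_0^2/\sigma_{2/3}^2}}, \tag{35}$$

provided the radicand is positive.

For the third observing run, the HL error bars are $\sigma_0=8.2\times10^{-9}$ and $\sigma_{2/3}=6.1\times10^{-9}$ [4]. Equation (35) gives $\sigma\le2.1\,\sigma_0\approx1.7\times10^{-8}$. This sensitivity holds for every background with a flat sky-integrated spectrum, however its sky varies with frequency. The same formula applies to later runs.

## VI. CONCLUSIONS

We have extended the model-independent search of Ref. [9] to backgrounds with arbitrary dependence on frequency and direction. The simulation-tuned cutoff is replaced by a filter with proven coverage and proven optimality. For the energy density, this filter follows from one new function, the worst-case ORF, which is given by Eq. (26) for the LIGO baseline up to 50 Hz. The same statistic limits every multipole.

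We have also determined where this program must stop. A finite limit on a general background exists exactly in the bins that are not dark, and all sufficiently high frequencies are dark for a network of separated detectors. Factorization within a band leaves an exponential loss of sensitivity. High-frequency limits therefore need an angular assumption, and Eq. (25) gives the optimal filter when that assumption is a bound on the contrast.

The improvement lies in generality and in the guarantees. We have not analyzed strain data, and we do not lower the published LVK numbers, which are conditional on stronger hypotheses. We retain the standard assumptions of a stationary, unpolarized, weak signal, a calibrated long-wavelength response, and Gaussian noise uncorrelated between sites. The next step is to evaluate Eqs. (16) and (17) on the folded data, which requires only a day average and a reweighting in frequency. An explicit value of $f_c$ and the extension to polarized backgrounds remain open.
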